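\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\FWER}{\mathrm{FWER}_{\mathrm{CBP}}^{\lambda,\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}

\title{The conditionalized Bonferroni procedure is valid at every level\\ for positively correlated normal tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditionalized Bonferroni procedure (CBP) discards the $p$-values above a fixed threshold $\lambda$, divides the others by $\lambda$, and corrects only for the number retained. Ellis, Pecanka and Goeman proved that it controls the family-wise error rate (FWER) for independent supra-uniform $p$-values. They conjectured that it also does so for positively correlated normal test statistics. We prove this conjecture in full: for every number of hypotheses, every correlation matrix with nonnegative entries, all means allowed by the one-sided null hypotheses, every $\lambda$ and every level $\alpha$. The conditionalized Holm procedure is valid under the same conditions. We also show that the conjecture fails for general positive dependence. At every level $\alpha\le0.6$ there are supra-uniform $p$-values, with a nonnegatively correlated normal copula, for which the FWER of the CBP exceeds $\alpha$.
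\end{abstract}

\section{Introduction}

When one-sided or interval hypotheses are tested, many true parameters may lie well inside their null regions. Their $p$-values then cluster near 1, yet each of them adds to the Bonferroni correction. Ellis, Pecanka and Goeman \cite{EPG} and Zhao, Small and Su \cite{ZSS} proposed to recover the lost power by \emph{conditionalization}: only the $p$-values below a threshold $\lambda$ are kept, and a standard procedure is applied to these after division by $\lambda$. Tian and Ramdas \cite{TR} use a related discarding step in adaptive procedures.

The main theorem of \cite{EPG} states that conditionalization preserves error control when the null $p$-values are independent and supra-uniform. Independence is a real restriction. It fails, for instance, when several treatments are compared with one control. Under negative correlation the conditionalized Bonferroni procedure (CBP) can exceed its level, but \cite{EPG} conjectured that positive correlation is harmless, at least in the multivariate normal model. They proved this for two centred normal statistics. For centred equicorrelated statistics they reduced it to an integral inequality, which they checked numerically for $\alpha\le0.368$. They also gave results for mixtures and for large, weakly dependent problems. An asymptotic result for the equicorrelated model appears in \cite{ZSS}.

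In this paper we settle the conjecture. In the normal model it holds with no restriction on the dimension, the pattern of nonnegative correlations, the null means, the threshold or the level. For positively dependent supra-uniform $p$-values in general it is false. Section 2 gives the definitions, Section 3 the main theorem and Section 4 the counterexample. All proofs are in the Appendix.

\section{Conditionalized tests and the normal model}

Let $p_1,\dots,p_m$ be $p$-values and let $\mathcal T$ index the true hypotheses. Fix $\alpha\in(0,1)$ and $\lambda\in(0,1]$. Index $i$ is \emph{selected} if $p_i\le\lambda$, and $R$ is the number of selected indices. The CBP rejects $H_i$ if $p_i\le\alpha\lambda/(R\vee1)$, so its family-wise error rate is
\[
\FWER=P\Big(p_i\le\frac{\alpha\lambda}{R\vee1}\ \text{ for some }i\in\mathcal T\Big).
\]
The \emph{conditionalized Holm procedure} applies the step-down method of Holm \cite{Holm} to the selected values $p_i/\lambda$.

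A $p$-value is \emph{supra-uniform} if $P(p_i<x\mid p_i\le y)\le x/y$ for all $0\le x\le y\le1$. A convex distribution function on $[0,1]$ is sufficient. In the \emph{normal model} we test $H_i:\mu_i\ge0$ with $p_i=\Phi(X_i)$, where $X_i\sim N(\mu_i,1)$. The null $p$-values then have nondecreasing densities and are supra-uniform. Tests of $\mu_i\le0$ are covered by a change of sign.

\section{FWER of positively correlated normal tests}

\begin{theorem}\label{thm:main}
Let $p_i=\Phi(X_i)$ for $i\in\mathcal T$, where $(X_i)_{i\in\mathcal T}$ is multivariate normal with unit variances, nonnegative means and nonnegative correlations. Then
\[
\FWER\le\alpha\qquad\text{for all }\alpha\in(0,1)\text{ and }\lambda\in(0,1].
\]
\end{theorem}

The correlation matrix may be singular and need not be known. Nothing is assumed about the $p$-values of the false hypotheses or their dependence on the others. The bound cannot be replaced by a smaller one valid for all $\lambda$, since a single uniform $p$-value gives $\alpha\lambda$.

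The proof conditions on the residuals of the statistics given $X_i$, so that the whole vector moves along a line as $X_i$ varies. This device underlies the treatment of normal statistics by Benjamini and Yekutieli \cite{BY} and the conditional calibration of Fithian and Lei \cite{FL}. We also use that $X_i$ is the smallest statistic on an initial part of its line, as in the study of normal maxima in \cite{CCK}. At each sample point we divide a budget of about $\alpha$ among the selected indices. On its own line, each index must collect enough to cover the errors in which it has the smallest $p$-value.

Equal division falls short, because other indices can be dragged into the selected set when $X_i$ is very small. Such an index either has a $p$-value just below $\lambda$, or is so strongly correlated with $X_i$ that it is rarely the smallest. We therefore reduce the shares of $p$-values just below $\lambda$. This leaves a surplus when $R\ge2$ and a deficit when $R=1$. A correlation inequality shows that the surplus and the unused budget on $\{R=0\}$ together cover the deficit.

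\begin{corollary}\label{cor:holm}
Under the assumptions of Theorem \ref{thm:main}, the conditionalized Holm procedure controls the FWER at level $\alpha$ for all $\alpha\in(0,1)$ and $\lambda\in(0,1]$.
\end{corollary}

\section{Beyond the normal model: a counterexample}

The independence theorem of \cite{EPG} allows arbitrary supra-uniform marginals. One might hope that Theorem \ref{thm:main} does too, or that it follows from positive regression dependence (PRDS) in the sense of \cite{BY}. Neither is the case.

\begin{proposition}\label{prop:counter}
For every $\alpha\in(0,0.6]$ there are $\lambda\in(0,1)$, a normal vector $(X_1,\dots,X_m)$ with nonnegative correlations, and null $p$-values $p_1,\dots,p_m$ with the following properties. Each $p_i$ is a strictly increasing function of $X_i$ and has a convex distribution function, but $\FWER>\alpha$.
\end{proposition}

These $p$-values are supra-uniform, PRDS \cite{BY} and associated \cite{Pitt}. They differ from those of Theorem \ref{thm:main} only in that different statistics are converted to $p$-values by different increasing functions.

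\section{Discussion}

For one-sided $z$-tests with nonnegative correlations, the conditionalized Bonferroni and Holm procedures can be used exactly as under independence, with no adjustment of the level. Proposition \ref{prop:counter} shows that positive dependence and supra-uniformity alone do not give this guarantee. Our proof uses the common normal scale of the statistics in Lemma \ref{lem:exit}.

The independence theorem of \cite{EPG} covers general procedures, whereas Theorem \ref{thm:main} concerns the Bonferroni and Holm procedures. We make no claim about conditionalized step-up procedures or about $t$-statistics.

\appendix
\section{Proofs}

\subsection{Notation and reduction to an allocation problem}

Removing the false hypotheses can only decrease $R$. It therefore suffices to let all hypotheses be true and to prove $P(\EE)\le\alpha$ for the event
\[
\EE=\{R\ge1,\ \min\nolimits_i p_i\le\alpha\lambda/R\},
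\]
which we call an \emph{error}. This also proves Corollary \ref{cor:holm}: when Holm's procedure first rejects a true hypothesis, all selected true hypotheses are still counted in its denominator.

The case $\lambda=1$ is Bonferroni's inequality, so let $\lambda<1$. The boundary of $\EE$ lies in finitely many hyperplanes $\{X_i=\text{const}\}$, which are null sets for every correlation matrix. By weak convergence we may thus assume that the correlation matrix $(\rho_{il})$ is positive definite. Ties and endpoints of intervals are ignored when they have measure zero.

Put
\[
z=\Phi^{-1}(\lambda),\quad \Lambda=\frac{\lambda}{1-\lambda},\quad G(y)=\frac{\Phi(z-y)}{\lambda},\quad y_t=G^{-1}(t),\quad h=-\log G.
\]
Then $h(0)=0$ and $h'(y)=\psi(y-z)$, where $\psi(x)=\varphi(x)/\Phi(-x)$. The function $\psi$ is convex with $0<\psi'<1$ \cite{Sampford}. In particular $h$ is increasing and convex.

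Call $Y_i=z-X_i$ the \emph{depth} and $u_i=G(Y_i)=p_i/\lambda$ the \emph{level} of $i$. Thus $i$ is selected when $Y_i\ge0$, or equivalently $u_i\le1$. Let $U=\min_iu_i$, and say that $i$ \emph{leads} if $u_i=U$. For $R\ge1$ put $w=\min(U,\alpha/R)$.

The vector $(Y_l-\rho_{il}Y_i)_l$ is independent of $Y_i$. Fixing it and letting $t=u_i$ run through $(0,1]$ gives a \emph{line of $i$}. Along this line $R(t)$ is nonincreasing, while $U(t)$ and $w(t)$ are nondecreasing. Since $\rho_{il}<1$ for $l\ne i$, index $i$ leads on an interval $(0,\beta_i)$ with $0<\beta_i\le1$. Define
\[
\tau_i=\sup\{t<\beta_i:\ tR(t)\le\alpha\}>0.
\]
Both $\beta_i$ and $\tau_i$ are constant on a line of $i$, and we regard them as functions of the sample point. Errors led by $i$ occur only for $t\le\tau_i$. At such errors $w(t)=t$, so monotonicity gives
\begin{equation}\label{eq:w}
\tau_i\le w\qquad\text{whenever }\tau_i<u_i\le1.
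\end{equation}

For constants $D\ge0$ and $\delta\in(0,1)$ define the budget
\[
C(0)=0,\qquad C(1)=\alpha(1+D),\qquad C(n)=\alpha(1-\delta)\quad(n\ge2).
\]

\begin{lemma}\label{lem:shares}
Suppose that the selected indices receive bounded measurable \emph{shares} $s_i$, possibly negative, with $\sum_is_i\le C(R)$. Suppose also that on every line of every $i$,
\[
B(t_0):=\int_{t_0}^1\big(s_i-\one\{i\text{ leads}\}\one_\EE\big)\,dt\ge0\qquad\text{for all }t_0\in[0,1).
\]
If $D+\delta\Lambda/4\le\sqrt\delta$, then $P(\EE)\le\alpha$.
\end{lemma}

\begin{proof}
The density of $u_i$ on $(0,1]$ is $\lambda\exp(\mu_i\Phi^{-1}(\lambda t)-\mu_i^2/2)$. It is nondecreasing, hence a nonnegative mixture of indicators of intervals $(t_0,1]$. Integrating over the lines gives $P(i\text{ leads},\EE)\le E[s_i;u_i\le1]$. Summing over $i$,
\[
P(\EE)\le E\,C(R)=\alpha(1-P_0+DP_1-\delta P_2),
\]
where $P_0=P(R=0)$, $P_1=P(R=1)$ and $P_2=P(R\ge2)$.

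By Pitt's theorem \cite{Pitt}, increasing functions of a normal vector with nonnegative correlations are nonnegatively correlated. Let $q_i$ be the probability that $i$ alone is selected. For a set $A$ of indices, the events ``no index in $A$ is selected'' and ``no index outside $A$ is selected'' are increasing in $X$. The cross-product inequality for their $2\times2$ table gives
\[
\sum_{i\in A}q_i\sum_{i\notin A}q_i\le P_0P_2.
\]
Averaging over all $A$ yields $P_1^2-\sum_iq_i^2\le4P_0P_2$. For $A=\{i\}$, positive correlation also gives $P_0\ge(1-\lambda)(P_0+q_i)$, that is, $q_i\le\Lambda P_0$. Therefore $P_1^2\le P_0(\Lambda P_1+4P_2)$. By the inequality of arithmetic and geometric means,
\[
\sqrt\delta\,P_1\le P_0+\delta(\Lambda P_1+4P_2)/4.
\]
Hence $DP_1\le P_0+\delta P_2$, which proves the lemma.
\end{proof}

\subsection{Indices that leave the selected set}

On a line of $i$, an index $l\neq i$ \emph{exits at} $v\in(0,1]$ if $\rho_{il}>0$ and $Y_l=0$ at $t=v$. It is then selected for $t<v$ and not for $t>v$. For $a,\rho\in(0,1)$ and $0<s\le1/2$ put
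\[
t_\rho=G(y_s+y_a/\rho),\qquad
\eta(a,s_0)=\sup_{0<s\le s_0,\ 0<\rho<1}\ \frac2{s^2}\int_0^{t_\rho}G((1+\rho)y_t)\,dt.
\]

\begin{lemma}\label{lem:exit}
Let $l$ exit at $v$ on a line of $i$, and put $\rho=\rho_{il}$.
\begin{enumerate}
\item[(a)] At the point $t<v$ of this line, $\beta_l\le G((1+\rho)y_t)\le t^{1+\rho}$.
\item[(b)] If $s\le\min(v,1/2)$, then the set $\{t\in(t_\rho,s):u_l\le a\}$ has length at most $v-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the point $t$ we have $Y_l=\rho(y_t-y_v)\le\rho y_t$. On the line of $l$ through this point, $l$ is deeper than $i$ only beyond the depth $(y_t-\rho Y_l)/(1-\rho)\ge(1+\rho)y_t$. This gives the first inequality in (a). The second follows from the convexity of $h$ and $h(0)=0$.

For $t$ in the set in (b), $y_t$ lies between $\max(y_s,y_v+y_a/\rho)$ and $y_s+y_a/\rho$. This is a subinterval of $[y_s,\infty)$ of length at most $y_s-y_v$. The function $|G'|$ is symmetric about $z$ and decreasing beyond $z$, and $z\le y_s$. Its integral over such an interval is therefore at most its integral over $[y_v,y_s]$, which is $v-s$.
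\end{proof}

\begin{lemma}\label{lem:eta}
Put $\varepsilon=-\log a$.
\begin{enumerate}
\item[(a)] For $q\in\{1,2\}$,
\[
\frac2{s^2}\int_0^{t_\rho}t^{1+q\rho}\,dt\le\exp\left(-q\varepsilon-\sqrt{8\varepsilon\log\frac{1+q/2}{s^q}}\right).
\]
In particular, $\eta(a,s)$ is at most the right-hand side with $q=1$.
\item[(b)] If $\lambda\ge3/4$, then $(1-a)\Lambda\,\eta(a,1/2)\le0.132$ and $(1-a)\Lambda\,\eta(a,1/3)\le0.057$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Convexity of $h$ gives $t_\rho\le se^{-\varepsilon/\rho}$, and $1+q\rho/2\ge(1+q/2)^\rho$. The left-hand side is thus at most
\[
\exp\Big(-q\varepsilon-\frac{2\varepsilon}\rho-\rho\log\frac{1+q/2}{s^q}\Big).
\]
Now apply the inequality of arithmetic and geometric means. The resulting bound increases with $s$.

(b) Write $Y=y_s$, $y=y_a$ and $\psi_s=\psi(Y-z)$, and note that $Y\ge z+|\Phi^{-1}(s)|$. The ratio $G((1+\rho)y_t)/t$ increases with $t$. Hence the expression under the supremum in the definition of $\eta$ is at most
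\[
Q=\frac{G(Y+x_1)\,G(Y+x_2)}{G(Y)^2},\qquad x_1=\frac y\rho,\quad x_2=\frac y\rho+y+\rho Y.
\]
Since $\psi'\ge\psi'(0)=2/\pi$ on $[0,\infty)$, we have $h(Y+x)-h(Y)\ge\psi_sx+x^2/\pi$ for $x\ge0$. Also $x_1+x_2\ge y+\sqrt{8yY}$ and $x_2^2\ge4yY$. Therefore
\[
-\log Q\ge y(\psi_s+Y)+\psi_s\sqrt{8yY}.
\]
Put $L=\log(1+(1-a)\Lambda)=\int_{z-y}^z\psi$. Then $L\le y\psi(z)\le y(z+\psi(0))\le y(Y+\psi_s)$. It follows that $Q\le e^{-L-\omega\sqrt L}$, where $\omega=\psi_s\sqrt{8Y/\psi(z)}$. Using $1-e^{-L}\le2L/(2+L)\le0.678L^{3/4}$, we obtain
\[
(1-a)\Lambda Q\le(1-e^{-L})e^{-\omega\sqrt L}\le0.678\Big(\frac3{2e\omega}\Big)^{3/2}.
\]
For $z\ge z_0=\Phi^{-1}(3/4)=0.6744\ldots$ we have $\psi(z)-z\le\psi(z_0)-z_0=0.5966\ldots$. For $x=0$ and for $x=\Phi^{-1}(2/3)=0.4307\ldots$ this gives $(z+x)/\psi(z)\ge(z_0+x)/\psi(z_0)$. Since $\psi(0)=0.7978\ldots$ and $\psi(\Phi^{-1}(2/3))=1.0907\ldots$, we find $\omega\ge1.643$ for $s\le1/2$ and $\omega\ge2.876$ for $s\le1/3$. The two bounds follow.
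\end{proof}

\subsection{The cost of leading}

Fix a line of $i$, and write $\tau=\tau_i$ and $k=R(\tau-)$, so that $\tau\le\alpha/k$. If $k=1$, then $i$ is the only selected index from some point below $\tau$ onwards, and so $\tau=\alpha$.

Let $0<\kappa\le1$, $\eta_2\ge0$ and $0\le\eta_3\le0.35$. Suppose that for $t<\tau$ each selected $l\ne i$ takes an amount $d_l(t)\in[0,\kappa w(t)]$, and put $d_l=0$ if $l$ is not selected. Assume that whenever $l$ exits at $v<\tau$, $n\in\{2,3\}$ and $s\le\min(v,\alpha/n)$,
\begin{equation}\label{eq:E}
\int_0^s\one_\EE\,d_l\,dt\le\kappa\Big(\frac{\eta_ns^2}2+s(v-s)\Big).
\end{equation}
For $0\le t_0<\tau$ define
\[
I(t_0)=\int_{t_0}^\tau\Big(\one_\EE-1+\sum_{l\ne i}d_l\Big)\,dt.
\]
Finally, let $S_K=\sum_{j>K}j^{-2}<1/(K+\frac12)$, and put
\[
F(\tau)=\frac{(K+1)\tau}2+\frac{\eta_3S_K\alpha^2}{2\tau},\qquad K=\lfloor\alpha/\tau\rfloor.
\]
For $K\ge2$ and $\tau\in(\alpha/(K+1),\alpha/K]$ we have $(K+1)S_K\le1.2$, and so
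\begin{equation}\label{eq:F}
F'(\tau)\ge0.29(K+1),\qquad F(\tau)\le\alpha f_K,\qquad f_K:=\frac12+\frac1{2K}+\frac{\eta_3K}{2K+1}.
\end{equation}
The sequence $f_K$ is decreasing.

\begin{lemma}\label{lem:cost}
Let $\kappa\alpha\le3/4$.
\begin{enumerate}
\item[(a)] If $k\ge2$, then $I(t_0)\le\kappa\tau(F(\tau)-\tau)$.
\item[(b)] If $k=1$, let $v$ be the last exit, with $v=0$ if there is none. For $t_0\le\alpha/2$,
\[
I(t_0)\le\kappa\alpha^2\Big(\frac{\eta_2}8+\frac{\eta_3}5\Big)-(1-\kappa\alpha)\Big(v-\frac\alpha2\Big)_+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split $(0,\tau)$ into the error set and \emph{gaps}, the maximal intervals without error. On the error set the integrand is $\sum d_l$, and $d_l\le\kappa t$. The $k-1$ other indices that remain selected up to $\tau$ contribute at most $\kappa(k-1)\tau^2/2$ there.

Number the exits below $\tau$ as $v_{k+1}\ge v_{k+2}\ge\cdots$, so that $R(t)\ge j$ exactly when $t<v_j$. Give exit $j$ the allowance
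\[
A_j=\tfrac12\kappa\,\eta_{\min(j,3)}\min(\tau,\alpha/j)^2.
\]
If $v_j\le\alpha/j$, then by \eqref{eq:E} with $s=v_j$ this index contributes at most $A_j$ on the error set. Otherwise $(\alpha/j,v_j)$ lies in a gap, and we \emph{attach} $j$ to that gap. We show that each gap pays for whatever its attached indices contribute on the error set beyond their allowances.

Since $R$ is nonincreasing, a gap starts at a point $s=\alpha/J$ with $R(s)=J$. Inside the gap the integrand is at most $-\gamma_J$, where
\[
\gamma_J=1-\kappa\alpha\Big(1-\frac1J\Big)\ge\kappa\alpha\Big(\frac13+\frac1J\Big).
\]
An attached index contributes on the error set only for $t<s$. If $s<t_0$ there is nothing to pay, so let $s\ge t_0$. Let $H$ be the length of the gap and $J'$ the smallest attached index. At most $N=J-J'+1$ indices are attached, and the gap contains $(\alpha/J,\alpha/J')$. By \eqref{eq:E} and $d_l\le\kappa t$, each attached index exceeds its allowance by at most $\kappa\min(sH,s^2/2)$. There are two cases.
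\begin{itemize}
\item If $N-1<J/3$, the total excess is at most $\kappa\alpha HN/J\le\gamma_JH$.
\item If $N-1\ge J/3$, then $J'\le2J/3$ and $N/(N-1)\le1+3/J$. The total excess is at most
\[
\frac{\kappa Ns^2}2=\kappa\alpha\,\frac{NJ'}{2(N-1)J}\Big(\frac\alpha{J'}-\frac\alpha J\Big)\le\gamma_J\Big(\frac\alpha{J'}-\frac\alpha J\Big),
\]
so the part $(\alpha/J,\alpha/J')$ of the gap already pays for it.
\end{itemize}
Thus $I(t_0)\le\kappa(k-1)\tau^2/2+\sum_{j>k}A_j$. For $k\ge2$, bound $A_j$ by $\kappa\tau^2/2$ when $k<j\le K$. This gives (a).

For $k=1$ the allowances sum to at most $\kappa\alpha^2(\eta_2/8+\eta_3/5)$. If $v=v_2>\alpha/2$, then $(\alpha/2,v)$ lies in a gap with $J'=2$, and the integrand there is at most $-(1-\kappa\alpha)$. If $J\ge3$, the second case applies and does not use $(\alpha/2,v)$. If $J=2$, the excess is at most $\kappa\alpha H/2$, and $\gamma_2-\kappa\alpha/2=1-\kappa\alpha$. Either way the amount $(1-\kappa\alpha)(v-\alpha/2)$ is left over, which gives (b).
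\end{proof}

\subsection{Two allocations}

Call a pair $(c,g)$ of positive numbers \emph{feasible} if there are $\kappa,\delta\in(0,1)$ and $D\ge0$ such that
\begin{align}
&1-\alpha+\alpha\delta\le\kappa(1-\alpha+c\alpha),\qquad\kappa\le1-\delta,\tag{C1}\\
&\kappa\alpha\le3/4,\qquad\kappa\alpha+\alpha(D+\delta)\le1,\tag{C2}\\
&\kappa\alpha g+\alpha\delta/2\le D(1-\alpha/2),\tag{C3}\\
&D+\delta\Lambda/4\le\sqrt\delta.\tag{C4}
\end{align}

\begin{lemma}\label{lem:A}
Let $\eta_2=\eta(1-\alpha/12,\alpha/2)$ and $\eta_3=\eta(1-\alpha/6,\alpha/3)$. Suppose that
\[
\frac1{60}\le c\le\frac16-\frac{3\eta_3}7,\qquad g\ge\frac{\eta_2}8+\frac{\eta_3}5,
\]
and that $(c,g)$ is feasible. Then $P(\EE)\le\alpha$.
\end{lemma}

\begin{proof}
The condition on $c$ implies $\eta_3\le0.35$. Put $a_l=1-\alpha/12$ if $\tau_l>\alpha/3$, and $a_l=1-\alpha/6$ otherwise. Let
\[
d_l=\kappa\tau_l\,\one\{\tau_l<u_l\le a_l\}.
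\]
By \eqref{eq:w}, $d_l\le\kappa w$. Define the share of a selected index $i$ by
\begin{equation}\label{eq:share}
s_i=\begin{cases}C(R)-\sum_{l\ne i}d_l&\text{if }u_i\le\tau_i\text{ or }R=1,\\ d_i&\text{otherwise.}\end{cases}
\end{equation}
Only the leader can fall under the first case. If it does, the shares sum to $C(R)$. If it does not, they sum to at most $\kappa\alpha\le C(R)$.

On a line of $i$, at a point $t<\tau_i$, every other selected $l$ has $\tau_l\le\min(t,\beta_l)$. So $d_l=0$ unless $u_l\le1-\alpha/12$, and for $t\le\alpha/3$ we have $d_l=0$ unless $u_l\le1-\alpha/6$. Lemma \ref{lem:exit} and the definition of $\eta$ now give \eqref{eq:E}.

It remains to check $B(t_0)\ge0$ in Lemma \ref{lem:shares}. For $t_0\ge\tau$ the integrand is nonnegative, so let $t_0<\tau$.

If $k\ge2$, then $s_i\ge\kappa\tau$ on $(\tau,a_i]$, and Lemma \ref{lem:cost}(a) gives
\[
B(t_0)\ge-(1-\alpha+\alpha\delta)\tau-I(t_0)+\kappa\tau(a_i-\tau)\ge\tau\big[\kappa(a_i-F(\tau))-(1-\alpha+\alpha\delta)\big].
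\]
By \eqref{eq:F}, $F(\tau)\le\alpha(3/4+2\eta_3/5)$ for $K=2$ and $F(\tau)\le\alpha(2/3+3\eta_3/7)$ for $K\ge3$. In both cases $a_i-F(\tau)\ge1-\alpha+c\alpha$. Hence $B(t_0)\ge0$ by (C1).

If $k=1$, let $v<\alpha$ be as in Lemma \ref{lem:cost}(b). For $t_0\ge v$ we have $B(t_0)\ge\alpha(1-t_0)-(\alpha-t_0)\ge0$. On $(\alpha/2,v)$ there is no error, and $s_i\ge\alpha(1-\delta)-\kappa\alpha\ge0$. So only $t_0\le\min(v,\alpha/2)$ remains. There Lemma \ref{lem:cost}(b) gives
\begin{equation}\label{eq:k1}
B(t_0)=\int_{t_0}^1C(R)\,dt-(\alpha-t_0)-I(t_0)\ge\alpha D(1-v)-\alpha\delta v-\kappa g\alpha^2+(1-\kappa\alpha)\Big(v-\frac\alpha2\Big)_+.
\end{equation}
By (C2) the right-hand side is smallest at $v=\alpha/2$. By (C3) it is nonnegative there.
\end{proof}

For small $\alpha$ the cutoffs $a_l$ are too close to 1 to help, unless $\lambda$ is also close to 1. The second allocation uses a fixed cutoff, but applies it only when some other level is small.

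\begin{lemma}\label{lem:B}
If $\alpha\le0.3$ and $(c,g)=(0.038,0.227)$ is feasible, then $P(\EE)\le\alpha$.
\end{lemma}

\begin{proof}
On a line of $l$ define
\[
T_l=\max\big\{\tau_l,\ w(\min(\beta_l,\alpha/3))\big\},\qquad
V_l=\begin{cases}U(0.9)&\text{if }U(0.9)\le\alpha/3,\\ \infty&\text{otherwise.}\end{cases}
\]
Then $T_l\le\beta_l$. Moreover $T_l\le w$ when $u_l>\beta_l$, and also when $u_l>\max(\tau_l,\alpha/3)$. If $V_l<\infty$, then $\beta_l\le V_l\le0.1$. For selected $l$ put
\[
d_l=\begin{cases}
0&u_l\le\tau_l,\\
\kappa\tau_l&\tau_l<u_l\le\alpha/3,\\
\kappa T_l&\max(\tau_l,\alpha/3)<u_l\le0.9,\\
\kappa\min(T_l,V_l/4)&u_l>0.9.
\end{cases}
\]
Again $d_l\le\kappa w$. Define shares by \eqref{eq:share}, and then transfer the amount
\[
e_l=\frac\kappa8\,(T_l-V_l/4)_+\,\one\{\beta_l<u_l\le0.9\}
\]
from the leader to each other selected $l$. The transfers do not change the sum of the shares.

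\emph{Condition \eqref{eq:E}.} For $n=2$ it holds with $\eta_2=1$. For $n=3$, let $l$ exit on a line of $i$ and let $t<s\le\alpha/3$. If $u_l>0.9$, then $V_l\le t$ and $d_l\le\kappa t/4$. If $u_l\le0.9$, then Lemma \ref{lem:exit}(a) gives $d_l\le\kappa t^{1+\rho}\le\kappa(t/4+t^{1+2\rho})$. Apply Lemma \ref{lem:exit}(b), and Lemma \ref{lem:eta}(a) with $q=2$, $a=0.9$ and $s\le0.1$. The bound in the latter is below $0.1$, so \eqref{eq:E} holds with $\eta_3=0.35$.

\emph{What $i$ receives.} The transfers received on a line of $i$ total at least $0.1\kappa(T_i-V_i/4)_+$. This makes up for the reduction of $d_i$ on $(0.9,1]$. Also, $T_i>\tau$ implies $T_i\le\alpha/3$. So, before its own payments, $i$ receives on $(\tau,1]$ at least
\[
\kappa\tau(1-\tau)+\kappa(T_i-\tau)(1-\alpha/3).
\]

\emph{What $i$ pays.} If $i$ leads at level $t$ and $e_l>0$, then $t\le V_l\le\alpha/3$ and $T_l\le w\le\min(t,T_i)$. The payment at $t$ is therefore at most
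\[
\frac\kappa8R\Big(w-\frac t4\Big)_+\le\frac{\kappa\alpha}8\Big(1-\frac14\max(1,t/T_i)\Big)_+.
\]
Its integral over $(0,\alpha/3)$ is at most $\kappa\alpha\Pi(T_i)$, where $\Pi(T)=\min(15T/64,\alpha/32)$.

\emph{The balance.} If $t_0\ge\max(\tau,\alpha/3)$, the integrand of $B$ is nonnegative. If $\tau\le t_0<\alpha/3$, then $i$ receives at least $0.8\kappa T_i$ on $(\alpha/3,0.9]$, which exceeds its payments. Now let $t_0<\tau$ and $k\ge2$. Since $\alpha(\Pi(T_i)-\Pi(\tau))\le(T_i-\tau)(1-\alpha/3)$, Lemma \ref{lem:cost}(a) gives
\[
B(t_0)\ge\tau\Big[\kappa\Big(1-F(\tau)-\frac{\alpha\Pi(\tau)}\tau\Big)-(1-\alpha+\alpha\delta)\Big].
\]
On $(\alpha/(K+1),\alpha/K]$ the function $\alpha\Pi(\tau)/\tau$ is constant if $K\ge8$. If $K\le7$, its slope is at least $-(K+1)^2/32\ge-(K+1)/4$. By \eqref{eq:F}, $F(\tau)+\alpha\Pi(\tau)/\tau$ is thus increasing on this interval and at most
\[
\alpha\big(f_K+\min(15/64,K/32)\big)\le0.962\,\alpha.
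\]
The last inequality is checked directly for $2\le K\le8$, and the left-hand side decreases for $K\ge8$. Hence $B(t_0)\ge0$ by (C1).

If $k=1$, the payments total at most $\kappa\alpha^2/32$ and occur only for $t\le\min(v,\alpha/3)$. The argument leading to \eqref{eq:k1} applies unchanged, because $1/8+0.35/5+1/32\le0.227$.
\end{proof}

\subsection{Choice of the constants}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\kappa=1-\delta$, condition (C1) is equivalent to
\begin{equation}\label{eq:delta}
\delta(1+c\alpha)\le c\alpha.
\end{equation}
Let $\eta_2$ and $\eta_3$ be as in Lemma \ref{lem:A}. If $\Lambda\ge3$, then Lemma \ref{lem:eta}(b) gives
\begin{equation}\label{eq:large}
\eta_3\le\frac{0.342}{\alpha\Lambda},\qquad\frac{\eta_2}8+\frac{\eta_3}5\le\frac{0.27}{\alpha\Lambda}.
\end{equation}

\emph{Case 1: $\alpha\le0.3$ and $\alpha\Lambda\le2$.} Use Lemma \ref{lem:B} with $\delta=\alpha^2/9$, $\kappa=1-\delta$ and $D=0.273\alpha$. Conditions \eqref{eq:delta} and (C2) are immediate. Condition (C3) follows from $0.227+0.005\le0.273\cdot0.85$, and (C4) from $0.273+1/18\le1/3$.

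\emph{Case 2: $\alpha\le0.3$ and $\alpha\Lambda>2$.} By \eqref{eq:large}, Lemma \ref{lem:A} applies with $c=0.09$ and $g=0.27/(\alpha\Lambda)$. Take $\delta=\Lambda^{-2}\le\alpha^2/4$, $\kappa=1-\delta$ and $D=1/(2\Lambda)$. Conditions \eqref{eq:delta}, (C2) and (C4) are immediate. Condition (C3) follows from $0.27+0.0225\le0.425$.

\emph{Case 3: $\alpha>0.3$.} Use Lemma \ref{lem:A} with the row of the following table for which $\alpha_-\le\alpha\le\alpha_+$.
\begin{center}
\begin{tabular}{cc|cc|cc|cccc}
$\alpha_-$&$\alpha_+$&$\eta_2\le$&$\eta_3\le$&$c$&$g$&$\sqrt\delta$&$M$&$D$&$\Lambda_1$\\\hline
0.30&0.40&0.493&0.332&0.024&0.129&0.084&0.50&0.067&7\\
0.40&0.55&0.462&0.294&0.040&0.117&0.125&0.76&0.095&6\\
0.55&0.70&0.430&0.255&0.057&0.105&0.170&1.08&0.129&5\\
0.70&0.85&0.408&0.227&0.069&0.097&0.195&1.31&0.156&4\\
0.85&1&0.393&0.207&0.077&0.091&0.200&1.33&0.162&3.5
\end{tabular}
\end{center}
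The entries for $\eta_2$ and $\eta_3$ are the bounds of Lemma \ref{lem:eta}(a) at $\alpha_-$, rounded up. These bounds decrease with $\alpha$, because $-\log(1-x)/x$, $\alpha\log(3/\alpha)$ and $\alpha\log(4.5/\alpha)$ all increase on $(0,1)$. So $c$ and $g$ meet the requirements of Lemma \ref{lem:A}.

Take
\[
\kappa=\frac{1-\alpha+\alpha\delta}{1-\alpha+c\alpha}.
\]
Inequality \eqref{eq:delta} holds at $\alpha_-$, hence on the whole row. It gives $\kappa\le1-\delta$, so (C1) holds.

The bound $\kappa\alpha\le3/4$ is trivial in the first three rows. In the last two it is equivalent to
\[
(1-\delta)\alpha^2-\tfrac14(7-3c)\alpha+\tfrac34\ge0,
\]
and this quadratic has negative discriminant. Since $D+\delta<1/4$, (C2) holds.

Next, $\kappa\alpha\le M(1-\alpha/2)$. In the first four rows this follows from $\kappa\alpha\le\min(\alpha_+,3/4)$. In the last row it is equivalent to
\[
1.573795\,\alpha^2-2.89259\,\alpha+1.33\ge0,
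\]
which again has negative discriminant. Finally, every row satisfies
\[
D\ge Mg+\frac{\delta\alpha_+}{2-\alpha_+},\qquad D+\frac{\delta\Lambda_1}4\le\sqrt\delta,\qquad\alpha_-\Lambda_1g\ge0.27.
\]
The first inequality gives (C3), and the second gives (C4) when $\Lambda\le\Lambda_1$.

If $\Lambda>\Lambda_1$, put $\nu=\Lambda_1/\Lambda$. By \eqref{eq:large} and the third inequality, $\eta_2/8+\eta_3/5\le\nu g$. Keep $c$ and $\kappa$, and replace $(g,D,\delta)$ by $(\nu g,\nu D,\nu^2\delta)$. Conditions (C1)--(C3) persist, and (C4) becomes $\nu$ times the second inequality. This completes the proof.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $X_1,\xi,Z_3,Z_4,\dots$ be independent standard normal variables. Put $x=\Phi^{-1}(\alpha/2)<0$. For large $b$ and $T>\gamma:=b^{3/2}$, define
\[
X_2=\frac{X_1+\xi}{\sqrt2},\qquad X_j=\frac\gamma T\,\xi+\sqrt{1-\frac{\gamma^2}{T^2}}\,Z_j\quad(3\le j\le m),\qquad m=2+\Big\lfloor\frac{e^{\gamma^2/2-\gamma b}}{\Phi(-T)}\Big\rfloor.
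\]
All correlations are nonnegative. Put $\lambda_1=\lambda$, $\lambda_2=\Phi((x-b)/\sqrt2)$ and $\lambda_j=\Phi(-T)$ for $j\ge3$. Let $p_j$ be the image of $\Phi(X_j)$ under the piecewise linear map that sends $0,\lambda_j,1$ to $0,\lambda,1$. For $\lambda\ge1/2$ we have $\lambda_j\le\lambda$, so $p_j$ has a convex distribution function. Index $j$ is selected when $u_j=\Phi(X_j)/\lambda_j\le1$, and then $p_j=\lambda u_j$.

Let $\lambda\to1$ and then $T\to\infty$. The level $u_1$ becomes uniform on $(0,1)$. For $j\ge3$ and $0<t\le1$, the normal tail expansion gives
\[
P(u_j\le t\mid\xi)/\Phi(-T)\to t\,e^{-\gamma\xi-\gamma^2/2}.
\]
Given $\xi$, the selected levels with $j\ge3$ therefore converge to $N$ independent uniform variables, where $N$ is Poisson with mean $e^{-\gamma(\xi+b)}$. They are independent of $X_1$. The boundary of the error event has probability zero in the limit, so the FWER converges. It suffices to show that the limit exceeds $\alpha$ for large $b$.

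On $\{\xi>-b\}$, index 2 can be selected only if $u_1<\alpha/2$. If also $N=0$, an error occurs whenever $u_1\le\alpha$. Moreover,
\[
P(N\ge1,\ \xi>-b)\le\int_{-b}^\infty e^{-\gamma(y+b)}\varphi(y)\,dy\le\frac{\varphi(b)}{\gamma-b}=o(\Phi(-b)).
\]
Thus $P(\EE,\ \xi>-b)\ge\alpha\Phi(b)-o(\Phi(-b))$.

Given $\{\xi<-b\}$, the variable $-b(\xi+b)$ converges in law to a standard exponential. Hence $N\to\infty$ in probability and $\log N=O_P(\sqrt b)$. If $X_1<x$, then $u_2\le\exp(-b(x-X_1)/2)$, so index 2 is rejected with probability tending to 1. Independently of $X_1$, one of the $N$ uniform levels is below $\alpha/(N+2)$ with probability tending to $1-e^{-\alpha}$. Combining the two events gives
\[
P(\EE)-\alpha\ge\Phi(-b)\big[1-\alpha-(1-\alpha/2)e^{-\alpha}-o(1)\big].
\]
The function $\alpha+\log(1-\alpha)-\log(1-\alpha/2)$ is concave, vanishes at $0$ and is positive at $0.6$. So for every $\alpha\in(0,0.6]$ the bracket is positive when $b$ is large.
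\end{proof}

\end{document}
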